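\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}
\title{Capacitary Hardy inequalities by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hara's Hardy inequalities with capacity-based and resolvent-based weights, for every open set $D\subsetneq\R^n$ and every $1<p<\infty$. The pointwise bound of the first weight by the second is obtained from a reflection and the Sobolev inequality. No Harnack inequality or Caccioppoli estimate is needed.
\end{abstract}
\maketitle

\section{Introduction}

Hardy's inequality with the distance to the boundary holds when the complement of the domain is uniformly thick in the sense of capacity \cite{Ancona,Lewis,Wannebo}. Maz'ya \cite[Problem~8]{MazyaProblems} asked whether a distance defined through capacity makes it true on every domain.

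Chen, Xiao, Yang, Yuan, and Zhang \cite{CXYYZ} answered this question for $p=2$ and $n\ge3$ by means of Brownian motion. Hara strengthened their inequality by integrating the capacity density over all scales, first for $p=2$ \cite[Appendix~A]{HaraLinear} and then for $1<p<\infty$ \cite{Hara}. The main theorem of the latter paper \cite[Theorem~2.1]{Hara} concerns a weight $\bm V$ built from the capacity density of $\R^n\setminus D$ and a weight $\bm W$ built from the Dirichlet resolvent of the $p$-Laplacian. It states that
\[
 \bm V\le C_{n,p}\bm W\quad\text{in }D,\qquad
 \int_D\bm W|u|^p\,dx\le2^p(2^p-1)\int_D|\nabla u|^p\,dx
\]
for $u\in W_0^{1,p}(D)$. Chen, Frank, Xiao, Yang, Yuan, and Zhang \cite[Section~2]{CFXYYZ} also use nonlinear resolvents, to prove the capacitary-distance inequality for general $p$.

The difficult step in both nonlinear proofs is a pointwise lower bound for an equilibrium potential in terms of capacity; see \cite[Lemma~2.3]{Hara} and \cite[Lemma~2.3]{CFXYYZ}. Both papers solve an obstacle problem and then combine the weak Harnack inequality with exponent $p-1$, the Harnack inequality on an annulus, and a Caccioppoli estimate. The two Harnack inequalities are quoted from \cite{Trudinger}, where they are proved by Moser iteration.

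We prove the whole of Hara's theorem, restated as Theorem~\ref{thm:hardy}, without these tools. Let $h$ be the equilibrium potential, in all of $\R^n$, of a compact subset of a ball. A reflection shows that the values of $h$ outside the doubled ball do not exceed its value $t$ at the center. The set $\{h>t\}$ therefore lies in the doubled ball. Splitting the energy at the level $t$ then bounds the capacity by $Ct^{p-1}$ plus an absorption term. If the ball is small, the Sobolev inequality shows that this term is at most half of the capacity. The argument is the same for $p<n$, $p=n$, and $p>n$, and it uses neither quasicontinuous representatives nor capacitability.

The individual devices are classical. The reflection is that of Alexandrov and Serrin \cite{Serrin}, in the variational form known as polarization \cite{BS}. Aronson and Caffarelli \cite{AC} used the same comparison between the center and the exterior of a ball for the porous medium equation. Level-set identities for capacitary potentials can be found in \cite[Chapter~6]{HKM}, and the weak-type estimate from truncations follows \cite{BBGGPV}. Our contribution is to combine them into the lower bound of Section~\ref{sec:reflection}.

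The inequality for $\bm W$ in Section~\ref{sec:hardy} follows Hara's strategy, with a telescoping sum as in \cite[Lemma~2.5]{CFXYYZ}. A power truncation replaces the dyadic one and gives the smaller constant $p^p/(p-1)^{p-1}$, which is the constant in Maz'ya's capacitary inequality \cite[Section~2.3]{MazyaBook}. The further results in \cite[Sections~3--5]{Hara}, including the reverse bound $\bm W\le C\bm V$, are not reproved here.

\section{The weights and the Hardy inequalities}\label{sec:hardy}

Fix $n\ge2$, $1<p<\infty$, and $q=p/(p-1)$. Let $D\subsetneq\R^n$ be a nonempty open set, and put $F=\R^n\setminus D$. The weights below are those of \cite{Hara}. For compact $K$ and $r>0$, let $\Cp_{p,r}(K)$ be the infimum of
\[
 \int_{\R^n}\bigl(|\nabla\varphi|^p+r^{-p}|\varphi|^p\bigr)\,dy
\]
over all $\varphi\in C_c^\infty(\R^n)$ that are at least $1$ near $K$. This set function is extended to an outer capacity in the usual way. Put
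\begin{equation}\label{eq:V}
 \begin{aligned}
 \Theta_{F,p}(x,r)&=\frac{\Cp_{p,r}(F\cap B(x,r))}{\Cp_{p,r}(B(x,r))},\\
 \bm V_{F,p}(x)&=p\int_0^\infty\Theta_{F,p}(x,r)^q\,\frac{dr}{r^{p+1}}.
 \end{aligned}
\end{equation}

For bounded $D$, let $z_{r,p}^D$ minimize $\int_D(|\nabla w|^p+r^{-p}|w|^p)\,dy$ over $1+W_0^{1,p}(D)$. It takes values in $[0,1]$, by truncation, and solves
\[
 -\Delta_pz+r^{-p}z^{p-1}=0\quad\text{in }D.
\]
As in \cite{Hara}, point values refer to the continuous representative. We use only that they are the limits of the averages over shrinking balls. For unbounded $D$, the function $z_{r,p}^D$ is the decreasing limit of $z_{r,p}^{D_j}$, where $D_j=D\cap B(0,j)$. The second weight is
\begin{equation}\label{eq:W}
 \bm W_{D,p}(x)=p\int_0^\infty z_{r,p}^D(x)^p\,\frac{dr}{r^{p+1}}
 =\int_0^\infty\zeta_\lambda(x)^p\,d\lambda,
\end{equation}
where $\zeta_\lambda=z_{r,p}^D$ with $\lambda=r^{-p}$.

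\begin{theorem}\label{thm:hardy}
Every $u\in W_0^{1,p}(D)$ satisfies
\begin{align}
 \int_D\bm W_{D,p}|u|^p\,dx&\le\frac{p^p}{(p-1)^{p-1}}\int_D|\nabla u|^p\,dx,\label{eq:hardyW}\\
 \int_D\bm V_{F,p}|u|^p\,dx&\le C_{n,p}\int_D|\nabla u|^p\,dx.\label{eq:hardyV}
\end{align}
In addition,
\begin{equation}\label{eq:pointwise}
 \bm V_{F,p}(x)\le C_{n,p}\bm W_{D,p}(x)\qquad\text{for every }x\in D.
\end{equation}
\end{theorem}

The constant in \eqref{eq:hardyW} equals $(p^{1/p}q^{1/q})^p$. By the weighted arithmetic--geometric mean inequality, it is at most $2^p<2^p(2^p-1)$. Thus Theorem~\ref{thm:hardy} contains \cite[Theorem~2.1]{Hara}.

We use three standard facts about Sobolev functions \cite[Chapter~1]{HKM}. Truncation is continuous on $W^{1,p}$. Two Sobolev functions have the same gradient almost everywhere on the set where they agree. Finally, if $g\in W^{1,p}(D)$ and $0\le g\le f$ for some $f\in W_0^{1,p}(D)$, then $g\in W_0^{1,p}(D)$.

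\begin{lemma}[Comparison]\label{lem:comparison}
Let $D$ be bounded and $\lambda>0$. Suppose that $v,w\in W^{1,p}(D)$ take values in $[0,1]$, that $1-w\in W_0^{1,p}(D)$, and that
\[
 -\Delta_pv+\lambda v^{p-1}\le0\le-\Delta_pw+\lambda w^{p-1}
\]
weakly in $D$. Then $v\le w$ almost everywhere.
\end{lemma}
\begin{proof}
Since $(v-w)_+\le1-w$, we may test both inequalities with $(v-w)_+$. Subtracting and using the monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$, we obtain $\int_D(v^{p-1}-w^{p-1})(v-w)_+\,dx\le0$.
\end{proof}

In particular, $\zeta_\lambda$ is nonincreasing in $\lambda$ and decreases when $D$ is enlarged.

\begin{lemma}\label{lem:plateau}
Let $D$ be bounded. If $f\in W_0^{1,p}(D)$ equals $1$ on a measurable set $A\subset D$, then
\[
 \int_A\bm W_{D,p}\,dx\le\int_D|\nabla f|^p\,dx.
\]
\end{lemma}
\begin{proof}
For $\lambda\ge0$, consider the problem with absorption on $A$ only:
\[
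 m(\lambda)=\min_{w\in1+W_0^{1,p}(D)}
 \left\{\int_D|\nabla w|^p\,dx+\lambda\int_A|w|^p\,dx\right\}.
\]
The choice $w=1-f$ shows that $0\le m\le\int_D|\nabla f|^p\,dx$. The minimizer $w_\lambda$ takes values in $[0,1]$ and solves $-\Delta_pw_\lambda+\lambda\bm1_Aw_\lambda^{p-1}=0$. Hence $w_\lambda\ge\zeta_\lambda$ for $\lambda>0$, by Lemma~\ref{lem:comparison}. For $0<\varepsilon\le\lambda$, using $w_\lambda$ in the problem for $m(\lambda-\varepsilon)$ gives
\[
 \varepsilon\int_A\zeta_\lambda^p\,dx\le\varepsilon\int_Aw_\lambda^p\,dx
 \le m(\lambda)-m(\lambda-\varepsilon).
\]
Sum over $\lambda=\varepsilon,2\varepsilon,\dots$. Since $\zeta_\lambda\le1$ is nonincreasing in $\lambda$, we have $\bm W_{D,p}\le\varepsilon+\varepsilon\sum_{k\ge1}\zeta_{k\varepsilon}^p$. Therefore
\[
 \int_A\bm W_{D,p}\,dx\le\varepsilon|A|+\int_D|\nabla f|^p\,dx,
\]
and we let $\varepsilon\downarrow0$.
\end{proof}

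\begin{proof}[Proof of \eqref{eq:hardyW}]
By density and Fatou's lemma, we may take $u\in C_c^\infty(D)$. Since $\bm W_{D,p}\le\bm W_{D_j,p}$ on $D_j$, we may also take $D$ bounded. For $t>0$, apply Lemma~\ref{lem:plateau} to $f=\min\{|u|/t,1\}^q$. As $pq=p+q$, this gives
\[
 \int_{\{|u|\ge t\}}\bm W_{D,p}\,dx
 \le q^pt^{-p-q}\int_{\{0<|u|<t\}}|u|^q|\nabla u|^p\,dx.
\]
Integrate against $pt^{p-1}\,dt$ over $(0,\infty)$. Since $\int_{|u|}^\infty t^{-1-q}\,dt=|u|^{-q}/q$, Tonelli's theorem yields \eqref{eq:hardyW} with the constant $pq^{p-1}=p^p/(p-1)^{p-1}$.
\end{proof}

\section{Reflection and the pointwise bound}\label{sec:reflection}

The remaining assertions of Theorem~\ref{thm:hardy} follow from the next estimate.

\begin{theorem}[Lower bound by capacity]\label{thm:lower}
There is $\rho=\rho(n,p)\in(0,1)$ such that, for all $x\in D$ and $r>0$,
\begin{equation}\label{eq:lower}
 \Theta_{F,p}(x,\rho r)\le C_{n,p}\,z_{r,p}^D(x)^{p-1}.
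\end{equation}
\end{theorem}

The corresponding estimate in \cite[Lemma~2.3]{Hara} has the same radius on both sides. Allowing the factor $\rho$ makes the absorption term small, and costs only a constant after integration over $r$.

Write
\[
 E(v;A)=\int_A\bigl(|\nabla v|^p+|v|^p\bigr)\,dy,\qquad E(v)=E(v;\R^n).
\]
The Sobolev inequality for $W^{1,1}(\R^n)$, applied to $|v|^p$, gives $S=S(n,p)$ such that
\begin{equation}\label{eq:sobolev}
 \|v\|_{L^{pn/(n-1)}(\R^n)}^p\le S\,E(v),\qquad v\in W^{1,p}(\R^n).
\end{equation}

Let $K\subset\R^n$ be compact. Denote by $\mathcal A_0$ the set of compactly supported Lipschitz functions that equal $1$ near $K$, and by $\mathcal A$ its closure in $W^{1,p}(\R^n)$. The set $\mathcal A$ is a closed affine subspace, and the norm $E^{1/p}$ is uniformly convex. Hence $E$ has a unique minimizer $h$ in $\mathcal A$, and every minimizing sequence converges to $h$. By truncation, we can fix such a sequence $h_k\in\mathcal A_0$ with $0\le h_k\le1$. Thus $0\le h\le1$, and mollifying $h_k$ shows that $\Cp_{p,1}(K)\le E(h)$. The first variation in the direction $v-h$ gives
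\begin{equation}\label{eq:euler}
 E(h)=\int_{\R^n}\bigl(|\nabla h|^{p-2}\nabla h\cdot\nabla v+h^{p-1}v\bigr)\,dy,
 \qquad v\in\mathcal A.
\end{equation}
In particular, $-\Delta_ph+h^{p-1}=0$ in $\R^n\setminus K$. We write
\[
 h^*(0)=\limsup_{\varepsilon\downarrow0}\frac1{|B(0,\varepsilon)|}\int_{B(0,\varepsilon)}h\,dy.
\]

\begin{lemma}[Reflection]\label{lem:reflection}
If $K\subset\overline{B(0,\rho)}$, then $h\le h^*(0)$ almost everywhere outside $B(0,2\rho)$.
\end{lemma}
\begin{proof}
Let $y$ be a Lebesgue point of $h$ with $|y|>2\rho$. The open half-space $H=\{\xi:|\xi|<|\xi-y|\}$ contains $\overline{B(0,\rho)}$, and the reflection $\sigma$ in $\partial H$ sends $0$ to $y$. Define
\[
 g_k=\max\{h_k,h_k\circ\sigma\}\ \text{ in }H,\qquad
 g_k=\min\{h_k,h_k\circ\sigma\}\ \text{ in }\R^n\setminus H.
\]
The two formulas agree on $\partial H$. Since $K\subset H$ and $h_k\le1$, we have $g_k\in\mathcal A_0$. For almost every $\xi\in H$, passing from $h_k$ to $g_k$ either preserves or exchanges the energy densities at $\xi$ and $\sigma\xi$. Hence $E(g_k)=E(h_k)$, so $g_k$ is a minimizing sequence and converges to $h$. As $g_k\circ\sigma\le g_k$ in $H$, it follows that $h\circ\sigma\le h$ almost everywhere in $H$. Averaging over $B(0,\varepsilon)$ and letting $\varepsilon\downarrow0$ gives $h(y)\le h^*(0)$.
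\end{proof}

\begin{lemma}[Level sets]\label{lem:levels}
For $0<s\le1$,
\begin{equation}\label{eq:split}
 E(h)=\frac1sE(h;\{h\le s\})+\int_{\{h>s\}}h^{p-1}\,dy.
\end{equation}
For every ball $B$,
\begin{equation}\label{eq:mass}
 \int_Bh^{p-1}\,dy\le nS\,|B|^{1/n}E(h).
\end{equation}
\end{lemma}
\begin{proof}
The function $v=\min\{h/s,1\}$ is the limit of $\min\{h_k/s,1\}\in\mathcal A_0$. Inserting it in \eqref{eq:euler} gives \eqref{eq:split}. It follows that $E(\min\{h,s\})\le sE(h)$, so \eqref{eq:sobolev} yields
\[
 s^p\,|\{h>s\}|^{(n-1)/n}\le Ss\,E(h).
\]
This also holds for $s>1$, where the left side vanishes. With $\tau=s^{p-1}$, the layer-cake formula now gives
\[
 \int_Bh^{p-1}\,dy
 \le\int_0^\infty\min\left\{|B|,\left(\frac{S\,E(h)}\tau\right)^{n/(n-1)}\right\}d\tau
 =nS\,|B|^{1/n}E(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\rho\in(0,1)$ with $nS|B(0,2\rho)|^{1/n}\le1/2$, and fix $\eta\in C_c^\infty(\R^n)$ with $\eta=1$ on $B(0,2)$. Replacing $D$ by $D_j$ can only increase the left side of \eqref{eq:lower}, and $z_{r,p}^{D_j}(x)\to z_{r,p}^D(x)$. It therefore suffices to treat bounded $D$. After a translation and a dilation, $x=0$ and $r=1$.

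Take $K=F\cap\overline{B(0,\rho)}$ and put $t=z_{1,p}^D(0)$. Since $h$ solves the absorption equation in $D$, Lemma~\ref{lem:comparison} gives $h\le z_{1,p}^D$ almost everywhere in $D$. Thus $h^*(0)\le t$. Let $s\in(0,1]$ with $s\ge t$. By Lemma~\ref{lem:reflection}, up to a null set,
\begin{equation}\label{eq:inclusion}
 \{h>s\}\subset B(0,2\rho).
\end{equation}

The function $v=(h-s)_++s\eta$ belongs to $\mathcal A$, because it is the limit of $(h_k-s)_++s\eta\in\mathcal A_0$. It equals $s\eta$ on $\{h\le s\}$, and by \eqref{eq:inclusion} it equals $h$ on $\{h>s\}$. The inequality $E(h)\le E(v)$ therefore implies
\[
 E(h;\{h\le s\})\le s^pE(\eta).
\]
Insert this in \eqref{eq:split}, and estimate the last term there by \eqref{eq:inclusion} and \eqref{eq:mass}. By the choice of $\rho$,
\[
 E(h)\le s^{p-1}E(\eta)+\tfrac12E(h).
\]
Taking the infimum over $s$, we obtain $\Cp_{p,1}(K)\le E(h)\le2E(\eta)\,t^{p-1}$.

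Finally, the definition of the capacity gives $\Cp_{p,\rho}(K)\le\rho^{-p}\Cp_{p,1}(K)$ and $\Cp_{p,\rho}(B(0,\rho))\ge\rho^{-p}|B(0,\rho)|$. Hence
\[
 \Theta_{F,p}(0,\rho)\le\frac{\Cp_{p,1}(K)}{|B(0,\rho)|}
 \le\frac{2E(\eta)}{|B(0,\rho)|}\,t^{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:pointwise} and \eqref{eq:hardyV}]
Replace $r$ by $\rho r$ in the integral \eqref{eq:V} and apply \eqref{eq:lower}. Since $(p-1)q=p$, every $x\in D$ satisfies
\[
 \bm V_{F,p}(x)=p\rho^{-p}\int_0^\infty\Theta_{F,p}(x,\rho r)^q\,\frac{dr}{r^{p+1}}
 \le C_{n,p}\bm W_{D,p}(x).
\]
This is \eqref{eq:pointwise}, and \eqref{eq:hardyV} now follows from \eqref{eq:hardyW}.
\end{proof}

\end{document}
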